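\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{comp}[thm]{Complement}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\EPic}{EPic}
\DeclareMathOperator{\EB}{EB}
\DeclareMathOperator{\XB}{XB}
\DeclareMathOperator{\cpr}{cpr}
\DeclareMathOperator{\res}{res}
\newcommand{\U}{\mathrm U}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Br}{\mathrm B}
\newcommand{\Mat}{\mathrm M}

\title{Normal algebras, diagonal factor systems,\\ and the Teichm\"uller class}
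\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a group $Q$ act on a commutative ring $S$. After passage to matrices indexed by $Q$, the factor set of a $Q$-normal $S$-algebra can be made diagonal, with the inverted values of the Teichm\"uller cocycle as its entries. For a trivial cocycle this is Huebschmann's criterion for the vanishing of the Teichm\"uller class. For an inflated cocycle it reduces the descent of Teichm\"uller classes to taking a fixed ring. We obtain a short proof of his seven and eight term exact sequences.
\end{abstract}

{\narrower\noindent
2020 Mathematics Subject Classification: 12G05 13B05 16H05 16K50 20J06\\
Keywords and Phrases: Teichm\"uller cocycle, normal algebra, Azumaya algebra, crossed Brauer group, equivariant Brauer group, Galois descent\par}

\section*{Introduction}

Consider a commutative ring $S$ on which a group $Q$ acts by ring automorphisms; the group may be infinite and the action may have a kernel. A \emph{$Q$-normal structure} on a ring $A$ with center $S$ is a homomorphism $\sigma\colon Q\to\Out(A)$ that induces the given action on $S$. It is \emph{equivariant} if it lifts to a homomorphism $Q\to\Aut(A)$. The pair $(A,\sigma)$ has a \emph{Teichm\"uller class} $t(A,\sigma)\in\Ho^3(Q,\U(S))$. In \cite{H}, Huebschmann carries the theory of this class over from fields to commutative rings. His main result has three layers, each resting on the one before, and we prove all three. The notation is explained in the body of the paper.

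\smallskip
\noindent(1) \emph{The class $t(A,\sigma)$ is zero if and only if the $Q$-normal structure that $\sigma$ determines on the matrix algebra $\Mat_Q(A)$ is equivariant.} This is \cite[Theorem 6.1]{H} and Theorem~\ref{vanishing} below.

\smallskip
\noindent(2) \emph{For finite $Q$ there is a natural exact sequence}
\begin{equation}\tag{A}\label{seven}
\begin{aligned}
0\to\Ho^1(Q,\U(S))&\xrightarrow{j}\EPic(S,Q)\xrightarrow{\mu}\Pic(S)^Q\xrightarrow{\omega}\Ho^2(Q,\U(S))\\
&\xrightarrow{\cpr}\EB(S,Q)\xrightarrow{\res}\XB(S,Q)\xrightarrow{t}\Ho^3(Q,\U(S)).
\end{aligned}
\end{equation}
This is \cite[Theorem 10.1]{H} and Theorem~\ref{seventhm} below.

\smallskip
\noindent(3) \emph{For finite $Q$ and a $Q$-normal Galois extension $T|S$ with structure extension $N\rightarrowtail G\twoheadrightarrow Q$, there is a natural exact sequence}
\begin{equation}\tag{B}\label{eight}
\begin{aligned}
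0&\to\Ho^1(Q,\U(S))\xrightarrow{j}\EPic(S,Q)\xrightarrow{\mu}\Pic(S)^Q\xrightarrow{\omega}\Ho^2(Q,\U(S))\\
&\xrightarrow{\cpr}\EB(T|S;G,Q)\xrightarrow{\res}\XB(T|S;G,Q)\xrightarrow{t}\Ho^3(Q,\U(S))\xrightarrow{\inf}\Ho^3(G,\U(T)).
\end{aligned}
\end{equation}
This is \cite[Theorem 17.2]{H} and Theorem~\ref{eightthm} below. A supplementary clause in \cite{H} replaces the fifth term, for a tower of Galois extensions $T|S|R$, by the whole relative Brauer group $\Br(T|R)$. That clause is false in general (Example~\ref{counter}), and we prove it with the correct subgroup of $\Br(T|R)$.

\smallskip
The substantial points are (1) and the exactness of \eqref{eight} at $\Ho^3(Q,\U(S))$. In \cite{H} the former rests on the theory of crossed $2$-fold extensions \cite{H80} and on an analysis of crossed product algebras. The latter rests on crossed pairs and on the eight term cohomology sequence of \cite{H81}. Here both follow from a single product of four monomial matrices, Lemma~\ref{diagonal}. The same lemma gives, in a few lines, the descent theorem for Teichm\"uller classes, whose proof in \cite[Section 14]{H} takes several pages. The only results we use are Morita equivalence for projective modules and Galois descent.

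Over fields, (1) goes back to Teichm\"uller \cite{T}, and the classes killed by inflation were realized by Eilenberg and Mac~Lane \cite{EM}; see \cite{HS} for the spectral sequence interpretation. Mac~Lane \cite{ML} shortened the realization by means of a nonassociative algebra. Analogous constructions for operator algebras are in \cite{VJ,Su,CJ}. In these constructions one builds a crossed product by $N$ and then has to produce automorphisms of it and compute their cocycle. Over a ring one must also identify its center, show that it is Azumaya, and trivialize its normal structure over $T$. We take the ring of $N$-invariant matrices instead. The automorphisms and their cocycle are then obtained by restriction, and the three remaining properties are read off from Galois descent.

Several ingredients are borrowed. For a trivial cocycle, Lemma~\ref{diagonal} is the stabilization trick familiar from Sutherland \cite{Su} and Packer and Raeburn \cite{PR}, and it gives in coordinates the action found in \cite{H}. For (1) alone, therefore, we only remove the surrounding apparatus. Writing a $3$-cocycle as the coboundary of a cochain with values in functions on the group is the usual dimension shift; compare the anomalous actions on $C(G)$ in \cite{GS} and the nonassociative crossed products of \cite{BHM}. A sequence of type \eqref{seven} was obtained by Fr\"ohlich and Wall \cite{FW} through graded monoidal categories. Our treatment of its middle terms condenses that of \cite[Section 10]{H} into one cancellation lemma. What we have not found in the literature is the application of the stabilization trick to an inflated cocycle, followed by passage to the fixed ring.

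\section{Preliminaries}

\subsection{Basics}

Rings are associative and unital, $\U(A)$ is the group of units of $A$, and $\Ad(u)(a)=uau^{-1}$. An unadorned $\otimes$ is taken over $S$, and $R=S^Q$. Cochains are normalized and written multiplicatively; cohomology groups are written additively. A \emph{progenerator} is a faithful finitely generated projective $S$-module. An $S$-algebra $A$ is \emph{Azumaya} if it is a progenerator and the natural map $A\otimes A^{\mathrm{op}}\to\End_S(A)$ is bijective. Such algebras have center $S$, are stable under tensor products and base change, and include $\End_S(M)$ for every progenerator $M$. We quote two standard facts.

\smallskip
\noindent\textbf{(M)} \cite[Chapter II]{Bass} Let $M$ be a progenerator and $B=\End_S(M)$. The functor $P\mapsto P\otimes M$ is an equivalence from $S$-modules to left $B$-modules, with inverse $L\mapsto\Hom_B(M,L)$. If $P\otimes M$ is a progenerator, so is $P$.

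\smallskip
\noindent\textbf{(G)} \cite[Theorem 1.3]{CHR}, \cite{KO} Let $T|S$ be a Galois extension of commutative rings with finite group $N$. Then $T^N=S$, the $S$-module $T$ is a progenerator, and $T\otimes M^N\to M$ is bijective for every $T$-module $M$ with a semilinear $N$-action. Since $T$ is faithfully flat, an $S$-module is a progenerator, and an $S$-algebra is Azumaya, as soon as it becomes so over $T$.

\subsection{The Teichm\"uller class}

Let $(A,\sigma)$ be a $Q$-normal $S$-algebra. A \emph{factor system} $(w,f)$ for it consists of representatives $w_q\in\Aut(A)$ of the $\sigma(q)$ and units $f(p,q)\in\U(A)$, with $w_1=1$ and $f(1,q)=f(q,1)=1$, such that
\begin{equation}\label{fs}
w_pw_q=\Ad(f(p,q))\,w_{pq}.
\end{equation}
Expanding $w_pw_qw_r$ in two ways shows that
\begin{equation}\label{xi}
w_p(f(q,r))\,f(p,qr)=\xi(p,q,r)\,f(p,q)\,f(pq,r)
\end{equation}
for a unique normalized cochain $\xi$ with values in $\U(S)$. This is the \emph{Teichm\"uller cocycle} of $(w,f)$; the cocycle identity is verified in Remark~\ref{cocycle}. We put $t(A,\sigma)=[\xi]$. In \cite{H} the class is presented as that of the crossed $2$-fold extension $\U(S)\to\U(A)\to\Aut(A)\times_{\Out(A)}Q\to Q$, and \eqref{xi} is the standard formula for the class of such an extension \cite[IV.5]{Brown}.

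\begin{prop}\label{choices}
{\rm(i)} Given $a_q\in\U(A)$ with $a_1=1$, the formulas
\begin{equation}\label{gauge}
w'_q=\Ad(a_q)\,w_q,\qquad f'(p,q)=a_p\,w_p(a_q)\,f(p,q)\,a_{pq}^{-1}
\end{equation}
define a factor system with the same $\xi$.

{\rm(ii)} The cocycles of the factor systems of $(A,\sigma)$ fill exactly one cohomology class.
\end{prop}

\begin{proof}
Condition \eqref{fs} is clear for $(w',f')$. The passage from $(w,f)$ to $(w',f')$ multiplies both sides of \eqref{xi} by $a_p\,w_p(a_q)\,w_pw_q(a_r)$ on the left and by $a_{pqr}^{-1}$ on the right. This proves (i). Every choice of representatives has the form $w'$. For fixed $w$, the possible factor sets are the $cf$ with $c$ a $2$-cochain in $\U(S)$, and $cf$ has cocycle $\xi\cdot\delta c$.
\end{proof}

\subsection{Matrix algebras}

For a nonempty set $I$, let $\Mat_I(A)$ be the endomorphism ring of the free right $A$-module with basis $(e_x)_{x\in I}$, that is, the ring of column-finite matrices. Its center is $S$. Let $w_q$ act on matrices entrywise, and regard $f(p,q)$ as a scalar matrix. Then $(w,f)$ is a factor system for a $Q$-normal structure $\sigma_I$ on $\Mat_I(A)$, and its cocycle is still $\xi$. Thus
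\begin{equation}\label{matrix}
t(\Mat_I(A),\sigma_I)=t(A,\sigma).
\end{equation}

\section{Diagonal factor systems and zero Teichm\"uller class}

\begin{lem}\label{diagonal}
Let $(w,f)$ be a factor system for $(A,\sigma)$ with cocycle $\xi$. Then $(\Mat_Q(A),\sigma_Q)$ has a factor system $(W,D)$ with the same cocycle such that
\begin{align}
W_p(X)_{px,py}&=f(p,x)^{-1}\,w_p(X_{x,y})\,f(p,y),\label{W}\\
D(p,q)\,e_{pqx}&=e_{pqx}\,\xi(p,q,x)^{-1}.\label{D}
\end{align}
\end{lem}

\begin{proof}
Define invertible matrices $V_p$ by $V_pe_x=e_{px}f(p,x)^{-1}$, and apply \eqref{gauge} with $a_p=V_p$. Then $W_p=\Ad(V_p)\,w_p$ is given by \eqref{W}. The matrix $D(p,q)=V_p\,w_p(V_q)\,f(p,q)\,V_{pq}^{-1}$ sends $e_{pqx}$ to
\[
e_{pqx}\,f(p,qx)^{-1}\,w_p(f(q,x))^{-1}\,f(p,q)\,f(pq,x),
\]
and by \eqref{xi} this is $e_{pqx}\,\xi(p,q,x)^{-1}$.
\end{proof}

\begin{rema}\label{cocycle}
The proof does not use that $\xi$ is a cocycle. Conversely, the diagonal entry at $pqrx$ of the identity \eqref{xi} for $(W,D)$ gives
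${}^p\xi(q,r,x)\,\xi(p,qr,x)\,\xi(p,q,r)=\xi(pq,r,x)\,\xi(p,q,rx)$,
which is the cocycle identity.
\end{rema}

\begin{thm}\label{vanishing}
For any group $Q$ and any $Q$-normal $S$-algebra $(A,\sigma)$, the class $t(A,\sigma)$ is zero if and only if the structure $\sigma_Q$ on $\Mat_Q(A)$ is equivariant.
\end{thm}

\begin{proof}
An equivariant structure has a factor system with trivial factor set, so the condition is sufficient by \eqref{matrix}. If $t(A,\sigma)=0$, Proposition~\ref{choices}(ii) lets us take $\xi=1$. Then $D=1$ in Lemma~\ref{diagonal}, so $W$ is an action of $Q$ that lifts $\sigma_Q$.
\end{proof}

\section{Galois descent for Teichm\"uller classes}\label{descentsec}

A \emph{$Q$-normal Galois extension} $T|S$ comes with a \emph{structure extension}
\[
1\longrightarrow N\longrightarrow G\stackrel{\pi}{\longrightarrow}Q\longrightarrow1
\]
and an action of $G$ on $T$. This action induces that of $Q$ on $S$, and $T|S$ is Galois with group $N$. These properties are all that we use.

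\begin{thm}\label{descent}
Let $(A,\sigma)$ be a $G$-normal $T$-algebra, and let $k\in\Ho^3(Q,\U(S))$ satisfy $\inf(k)=t(A,\sigma)$. Then there is a $Q$-normal $S$-algebra $(C,\rho)$ with $t(C,\rho)=k$ and an isomorphism $T\otimes C\cong\Mat_G(A)$ under which $g\otimes\rho(\pi g)$ corresponds to $\sigma_G(g)$ for all $g\in G$. If $Q$ is finite and $A$ is Azumaya, then $C$ is Azumaya.
\end{thm}

\begin{proof}
Represent $k$ by a normalized cocycle $\zeta$. By Proposition~\ref{choices}(ii), $(A,\sigma)$ has a factor system with cocycle $\xi(g,h,x)=\zeta(\pi g,\pi h,\pi x)$. Let $(W,D)$ be the factor system on $\Mat_G(A)$ given by Lemma~\ref{diagonal}. By \eqref{D}, the matrix $D(g,h)$ depends only on $\pi g$ and $\pi h$, and it is $1$ when $g$ or $h$ lies in $N$. Hence
\[
W_nW_g=W_{ng},\qquad W_gW_n=W_{gn}\qquad(n\in N,\ g\in G).
\]
So $N$ acts on $\Mat_G(A)$, and each $W_g$ normalizes this action. It follows that $W_g$ restricts to an automorphism of the fixed ring
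\[
C=\Mat_G(A)^N,
\]
and the restriction depends only on $\pi g$. The diagonal entries of $D(g,h)$ lie in $\U(S)$ and are constant on cosets of $N$, so $D(g,h)\in\U(C)$ by \eqref{W}.

By (G), multiplication is an isomorphism $T\otimes C\to\Mat_G(A)$, and it carries $g\otimes W_g|_C$ to $W_g$. A central element of $C$ is therefore central in $\Mat_G(A)$, so the center of $C$ is $T^N=S$. The identities \eqref{fs} and \eqref{xi} for $(W,D)$, read in $C$, now say that $(W|_C,D)$ is a factor system for a $Q$-normal structure $\rho$ with cocycle $\zeta$. Finally, if $Q$ is finite and $A$ is Azumaya, then $\Mat_G(A)$ is Azumaya, and so is $C$ by (G).
\end{proof}

\section{Induced structures, Brauer groups, and Picard groups}

\subsection{Induced structures}

A \emph{semilinear structure} on a progenerator $M$ is a family of additive bijections $v_q\colon M\to M$ with $v_1=1$ and $v_q(sm)={}^qs\,v_q(m)$. The automorphisms $\Ad(v_q)$ and the units $v_pv_qv_{pq}^{-1}$ form a factor system on $\End_S(M)$. Its cocycle is trivial, since both products in \eqref{xi} equal $v_pv_qv_rv_{pqr}^{-1}$. The resulting $Q$-normal structure is called \emph{induced}.

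The family $\Ad(v)$ is an action exactly when the units $v_pv_qv_{pq}^{-1}$ are central, that is, when
\[
v_pv_q=c(p,q)\,v_{pq}\qquad\text{with }c(p,q)\in\U(S).
\]
Then $c$ is a $2$-cocycle by \eqref{xi}, and we call $(M,v)$ a \emph{$c$-module}. Thus a $1$-module is a progenerator with a semilinear $Q$-action. The tensor product of a $c$-module and a $c'$-module is a $cc'$-module. Rescaling the $v_q$ by a cochain $a$ in $\U(S)$ replaces $c$ by $c\cdot\delta a$ and leaves $\Ad(v)$ unchanged.

\begin{lem}\label{cancel}
Let $(M,v)$ and $(L,v')$ be progenerators with semilinear structures. Let $A$ be an Azumaya algebra with automorphisms $w_q$ extending the action on $S$, and suppose that
\[
A\otimes\End_S(M)=\End_S(L),\qquad w_q\otimes\Ad(v_q)=\Ad(v'_q).
\]
Then $A=\End_S(P)$ and $w_q=\Ad(v''_q)$ for a progenerator $P$ with a semilinear structure $v''$. If $M$ is a $c$-module and $L$ is a $c'$-module, then $P$ is a $c'c^{-1}$-module.
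\end{lem}

\begin{proof}
Put $B=\End_S(M)$ and $P=\Hom_B(M,L)$. By (M), $P$ is a progenerator and $L=P\otimes M$. Composition defines $\lambda\colon A\to\End_S(P)$, and the given isomorphism $A\otimes B\to\End_S(L)=\End_S(P)\otimes B$ is $\lambda\otimes1$. As $B$ is faithfully flat, $\lambda$ is bijective.

Put $v''_q(\phi)=v'_q\,\phi\,v_q^{-1}$ for $\phi\in P$. Since $\Ad(v'_q)$ and $\Ad(v_q)$ agree on $B$, this is a bijection of $P$. Since $\Ad(v'_q)$ and $w_q$ agree on $A$, we have $v''_q(a\phi)=w_q(a)\,v''_q(\phi)$. The last assertion follows from the formula for $v''$.
\end{proof}

\subsection{The groups}

The \emph{crossed Brauer group} $\XB(S,Q)$ consists of the classes of $Q$-normal Azumaya $S$-algebras. Two of these are equivalent if they become isomorphic after tensoring with algebras $\End_S(M_1)$ and $\End_S(M_2)$ that carry induced structures. The \emph{equivariant Brauer group} $\EB(S,Q)$ is formed in the same way from Azumaya algebras with a $Q$-action extending that on $S$; here $M_1$ and $M_2$ must be $1$-modules. In both cases the tensor product gives an abelian group. Indeed, $A\otimes A^{\mathrm{op}}=\End_S(A)$, and the $w_q$ are a semilinear structure on the module $A$, so the opposite algebra is an inverse. The \emph{equivariant Picard group} $\EPic(S,Q)$ consists of the isomorphism classes of $1$-modules of rank one.

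\subsection{The homomorphisms}\label{maps}

The maps $\mu$ and $\res$ forget structure. The map $j$ sends the class of a $1$-cocycle $d$ to the $1$-module $S$ with $v_q(s)=d(q)\,{}^qs$. Tensor products of factor systems multiply their cocycles, and induced structures have trivial cocycle, so $t$ is a homomorphism on $\XB(S,Q)$.

A rank one progenerator $J$ has its class in $\Pic(S)^Q$ exactly when it admits a semilinear structure. Since $\End_S(J)=S$, this structure makes $J$ a $c$-module, and it is unique up to rescaling. We put $\omega[J]=[c]$.

Let $Q$ be finite. For every $2$-cocycle $c$ there is a $c$-module, namely the free module on $(e_x)_{x\in Q}$ with $v_p(se_x)={}^ps\,c(p,x)\,e_{px}$. We put
\[
\cpr[c]=-[\End_S(M),\Ad(v)]\in\EB(S,Q)\qquad\text{for \emph{any} $c$-module $(M,v)$.}
\]
This does not depend on $M$: if $M'$ is a fixed $c^{-1}$-module, then $M\otimes M'$ is a $1$-module, so $-[\End_S(M)]=[\End_S(M')]$. Rescaling and tensor products show that $\cpr$ depends only on $[c]$ and is additive. The free $c$-module above is the one used in \cite[Subsection 9.3]{H}, so $\cpr$ is the map defined there.

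\subsection{Change of actions}\label{change}

A morphism $(S,Q)\to(S',Q')$ consists of homomorphisms $h\colon S\to S'$ and $\varphi\colon Q'\to Q$ such that $h({}^{\varphi x}s)={}^xh(s)$. It carries a semilinear structure $v$ on $M$ to the structure $x\otimes v_{\varphi x}$ on $S'\otimes M$. It carries a factor system $(w,f)$ on an Azumaya algebra $A$ to the system $\bigl(x\otimes w_{\varphi x},\,1\otimes f(\varphi x,\varphi y)\bigr)$ on $S'\otimes A$. The cocycles $d$, $c$ and $\xi$ go to their images under the induced map of cochains. Hence the groups above are functors, and all the maps in Subsection~\ref{maps} are natural.

\section{The seven term exact sequence}

\begin{thm}\label{seventhm}
For finite $Q$, the sequence \eqref{seven} is exact and natural. If $S|R$ is Galois with group $Q$, its first, second and fifth terms may be replaced by $\Pic(S|R)=\ker(\Pic(R)\to\Pic(S))$, by $\Pic(R)$, and by the Brauer group $\Br(R)$.
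\end{thm}

\begin{proof}
Naturality was shown in Subsection~\ref{change}.

\smallskip
\noindent\emph{Exactness at the first three terms.} Every semilinear structure on $S$ has the form $v_q(s)=d(q)\,{}^qs$. It is an action exactly when $d$ is a cocycle, and two such actions are isomorphic exactly when the cocycles are cohomologous. So $j$ is an isomorphism onto $\ker\mu$. Next, $\omega[J]=0$ exactly when a semilinear structure on $J$ can be rescaled to an action, that is, when $[J]$ lies in the image of $\mu$.

\smallskip
\noindent\emph{Exactness at $\Ho^2(Q,\U(S))$.} If $J$ is a $c$-module of rank one, then $\End_S(J)=S$, so $\cpr[c]=0$. Conversely, suppose that $\cpr[c]=0$, and let $M$ be a $c$-module. There are $1$-modules $M_1$ and $L$ such that $\End_S(M\otimes M_1)\cong\End_S(L)$ equivariantly. Lemma~\ref{cancel}, with $A=S$, gives a $c^{-1}$-module $P$ with $\End_S(P)=S$. So $P$ has rank one and $[c]=-\omega[P]$.

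\smallskip
\noindent\emph{Exactness at $\EB(S,Q)$.} By definition, $\res\circ\cpr=0$. Let $A$ be an Azumaya algebra with action $w$ such that $\res[A]=0$. Then $A\otimes\End_S(M)\cong\End_S(L)$ as normal algebras, for some $(M,v)$ and $(L,v')$. Thus $w_q\otimes\Ad(v_q)$ and $\Ad(v'_q)$ differ by an inner automorphism, which we absorb into $v'_q$. Lemma~\ref{cancel} gives $A=\End_S(P)$ and $w=\Ad(v'')$. Since $w$ is an action, $P$ is a $c$-module for some $c$, and $[A]=-\cpr[c]$.

\smallskip
\noindent\emph{Exactness at $\XB(S,Q)$.} The algebra $(\Mat_Q(A),\sigma_Q)$ is the tensor product of $(A,\sigma)$ with $\Mat_Q(S)$, whose structure is induced by the coordinatewise action on a free module. So it has the same class as $(A,\sigma)$, and Theorem~\ref{vanishing} says that $\ker t$ is the image of $\res$.

\smallskip
\noindent\emph{The Galois case.} By (G), the functor $P\mapsto S\otimes_RP$ is a tensor equivalence from $R$-modules to $S$-modules with semilinear $Q$-action. It matches progenerators, their ranks, their endomorphism algebras, and Azumaya algebras. Hence $\EPic(S,Q)=\Pic(R)$ and $\EB(S,Q)=\Br(R)$, and $\ker\mu=\Pic(S|R)$.
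\end{proof}

\section{The eight term exact sequence}

Let $T|S$ be a $Q$-normal Galois extension as in Section~\ref{descentsec}. It defines a morphism $(S,Q)\to(T,G)$. Put
\[
\XB(T|S;G,Q)=\ker\bigl(\XB(S,Q)\to\XB(T,G)\bigr),\qquad
\EB(T|S;G,Q)=\res^{-1}\XB(T|S;G,Q).
\]

\begin{thm}\label{eightthm}
For finite $Q$, the sequence \eqref{eight} is exact and natural. If $S|R$ and $T|R$ are Galois with groups $Q$ and $G$, its first, second and fifth terms may be replaced by $\Pic(S|R)$, by $\Pic(R)$, and by the image $\Br_0(T|R)$ of $\cpr\colon\Ho^2(G,\U(T))\to\Br(R)$.
\end{thm}

\begin{proof}
\emph{Exactness at the first six terms.} The group $\EB(T|S;G,Q)$ is a full preimage under $\res$, so it contains $\ker(\res)$, which is the image of $\cpr$. Exactness is therefore inherited from \eqref{seven}.

\smallskip
\noindent\emph{Exactness at $\Ho^3(Q,\U(S))$.} Since $t$ is natural, $\inf\circ\,t$ vanishes on $\XB(T|S;G,Q)$. Conversely, let $\inf(k)=0$. Apply Theorem~\ref{descent} to $A=T$ with its given $G$-action. We obtain a $Q$-normal Azumaya algebra $(C,\rho)$ of class $k$ whose base change is $\Mat_G(T)$ with the entrywise action. That structure is induced, so $[C,\rho]\in\XB(T|S;G,Q)$.

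\smallskip
\noindent\emph{Naturality.} A morphism of normal Galois extensions gives a commutative square of morphisms in the sense of Subsection~\ref{change}. It therefore preserves the two relative groups and commutes with all the maps.

\smallskip
\noindent\emph{The Galois case.} Base change from $\EB(S,Q)=\Br(R)$ to $\EB(T,G)=\Br(R)$ is the identity. Hence $\EB(T|S;G,Q)$ is the kernel of $\res\colon\EB(T,G)\to\XB(T,G)$, and this is $\Br_0(T|R)$ by Theorem~\ref{seventhm} for $(T,G)$. The first two terms were identified in that theorem.
\end{proof}

\section{Complements}

This section is not needed for Theorems~\ref{vanishing}, \ref{seventhm} and \ref{eightthm}.

\subsection{The relative Brauer group}

Clearly $\Br_0(T|R)$ lies in $\Br(T|R)=\ker(\Br(R)\to\Br(T))$. The two groups coincide when $\Pic(T)=0$, for instance for fields. To see this, let $w$ be a $G$-action on $\End_T(P)$ extending that on $T$. By (M), the module $P$ twisted by $w_g$ is the tensor product of $P$ with a rank one module, and hence is isomorphic to $P$. So $w$ is induced. In general the two groups differ, and the last clause of \cite[Theorem 17.2]{H} fails.

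\begin{examp}\label{counter}
Let $R=\mathbb R[x,y]/(y^2-x^3+x)$, let $T=S=R[i]$ with $i^2=-1$, and let $G=Q$ be generated by complex conjugation. Then $\XB(T|S;G,Q)=0$. With $\Br(T|R)$ as fifth term, exactness of \eqref{eight} would make $\Br(S|R)$ a quotient of $\Ho^2(Q,\U(S))$.

The norm $a^2-b^2(x^3-x)$ of an element $a+by$, with $a,b\in\mathbb C[x]$, is constant only if $b=0$ and $a$ is constant. Hence $\U(S)=\mathbb C^*$, and $\Ho^2(Q,\U(S))$ has order two.

On the other hand, the ideal $I=(x,y)$ of $R$ satisfies $I^2=xR$. In the quaternion algebra over the fraction field of $R$ with generators $i,z$ and relations $z^2=1/x$, $zi=-iz$, consider the order $A=S\oplus SIz$. Locally $A$ is a quaternion algebra $(-1,u)$ with $u$ a unit. So $A$ is Azumaya, and $A\otimes_RS\cong\End_S(A)$, with $A$ viewed as a right $S$-module. At real points with $x=2$ and $x=-1/2$, it specializes to $\Mat_2(\mathbb R)$ and to Hamilton's quaternions $\mathbb H$, respectively. Thus $R$, $R\otimes_{\mathbb R}\mathbb H$ and $A$ represent three distinct elements of $\Br(S|R)$.
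\end{examp}

\subsection{Deuring embeddings and infinite groups}

In the setting of Lemma~\ref{diagonal}, let $\iota(a)$ be the diagonal matrix with entries $w_x(a)$. Let $u_h$ be the invertible monomial matrix with entries $(u_h)_{x,xh}=f(x,h)$. Comparing entries by means of \eqref{fs}, \eqref{xi} and \eqref{W} gives
\begin{equation}\label{units}
\begin{aligned}
W_g(\iota(a))&=\iota(a),&\qquad W_g(u_h)&=u_h&&\text{if }\xi(g,\cdot,\cdot)=1,\\
u_h\,\iota(a)\,u_h^{-1}&=\iota(w_h(a)),&\qquad u_gu_h&=\iota(f(g,h))\,u_{gh}&&\text{if }\xi(\cdot,g,h)=1,
\end{aligned}
\end{equation}
where the conditions apply only to the right-hand identities. From these we recover \cite[Theorem 6.4 and Corollary 6.6]{H}.

\begin{comp}
The class $t(A,\sigma)$ is zero if and only if $A$ embeds in an $R$-algebra $C$ having units $u_q$ that normalize $A$, induce $\sigma(q)$ on it, and satisfy $u_pu_q\in\U(A)\,u_{pq}$. If $S|R$ is Galois with group $Q$, one can arrange that $C$ has center $R$, that $A$ is the centralizer of $S$ in $C$, and that $C$ is Azumaya when $A$ is.
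\end{comp}

\begin{proof}
Given such units, we may take $u_1=1$. Then $w_q=\Ad(u_q)|_A$ and $f(p,q)=u_pu_qu_{pq}^{-1}$ form a factor system with $\xi=1$. Conversely, if $\xi=1$, take $C=\Mat_Q(A)^Q$ with the embedding $\iota$ and use \eqref{units}.

In the Galois case, the center and the Azumaya property follow from (G) as in Theorem~\ref{descent}. For $x\ne y$ the elements ${}^xs-{}^ys$ generate the unit ideal of $S$ \cite[Theorem 1.3]{CHR}, so a matrix that commutes with $\iota(S)$ is diagonal. By \eqref{W}, an invariant diagonal matrix lies in $\iota(A)$.
\end{proof}

Passing to a corner, as is done for anomalous actions in \cite{EG}, removes the finiteness hypothesis from Theorem~\ref{descent}.

\begin{comp}
Theorem~\ref{descent} holds with $(\Mat_N(A),\sigma_N)$ in place of $(\Mat_G(A),\sigma_G)$, and the descended algebra is then Azumaya whenever $A$ is. Hence $\XB(T|S;G,Q)\to\Ho^3(Q,\U(S))\to\Ho^3(G,\U(T))$ is exact for every group $Q$.
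\end{comp}

\begin{proof}
Keep the notation of the proof of Theorem~\ref{descent}, and let $\epsilon$ be the projection onto the span of the $e_n$ with $n\in N$. By \eqref{W}, $W_g(\epsilon)$ is the projection belonging to the coset $gN=Ng$. So $\epsilon\in C$ and $u_gW_g(\epsilon)u_g^{-1}=\epsilon$, and $u_g\in\U(C)$ by \eqref{units}.

Choose a section $s$ of $\pi$ with $s(1)=1$, and modify $(W|_C,D)$ by \eqref{gauge} with $a_q=u_{s(q)}$. The new automorphisms fix $\epsilon$, so the new factor set commutes with $\epsilon$. Both therefore restrict to $\epsilon C\epsilon=\Mat_N(A)^N$, and the cocycle is still $\zeta$. By (G), $T\otimes\epsilon C\epsilon=\Mat_N(A)$, which settles the center and the Azumaya property as before.

After base change, $g\in G$ acts by the restriction of $\Ad(u_{s(\pi g)}V_g)\,w_g$. Both this automorphism and $w_g$ fix $\epsilon$, so $u_{s(\pi g)}V_g$ commutes with $\epsilon$, and the restriction represents $\sigma_N(g)$. The last assertion follows on taking $A=T$, as in the proof of Theorem~\ref{eightthm}.
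\end{proof}

\end{document}
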